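\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\dw}{d_{tot}}
\newcommand{\bd}{\mathbf d}
\newcommand{\prim}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Homotopy moment maps and Cartan cocycles]{Homotopy moment maps and Cartan cocycles:\\ the sharp range}
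\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected Lie group $G\neq\{1\}$ preserve a closed $(n+1)$-form $\omega$. Fr\'egier, Laurent-Gengoux and Zambon identified the homotopy moment maps for $\omega$ with the primitives of a cocycle $\widetilde\omega$. We show that the primitives of the same cocycle in a Cartan complex describe the equivariant extensions of $\omega$. We then determine all pairs $(G,n)$ for which, on every $G$-manifold, closed forms with a homotopy moment map are classified by the cohomology of the Cartan model. The condition is $n\le5$ if $G$ is compact semisimple, $n\le3$ if $G$ is non-compact semisimple, and $n=1$ otherwise. For every other pair $(G,n)$ we construct a multisymplectic form with a homotopy moment map and no equivariant extension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

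For a Lie group $G$ acting on a symplectic manifold, an equivariant moment map is the same thing as an extension of the symplectic form to a cocycle in the Cartan model \cite{AB}. This observation of Atiyah and Bott is what makes equivariant cohomology available in hamiltonian geometry.

For a closed $(n+1)$-form $\omega$ on a manifold $M$, the role of moment maps is played by the \emph{homotopy moment maps} of Callies, Fr\'egier, Rogers and Zambon \cite{CFRZ}. Fr\'egier, Laurent-Gengoux and Zambon \cite{FLZ}, and independently Ryvkin and Wurzbacher \cite{RW}, showed that these are the primitives of a cocycle $\widetilde\omega$ in the complex $\cC=\wedge^{\ge1}\g^*\otimes\Omega(M)$.

One half of the Atiyah--Bott correspondence survives: Cartan cocycles induce homotopy moment maps (\cite[\S6]{CFRZ}, \cite[Prop.~4.4]{FLZ}; see \cite{Di} for a relative version). The other half is known to fail for some torus actions preserving a $3$-form. A moment map need not be equivalent to one induced by a Cartan cocycle \cite[Prop.~7.9]{FLZ}, and a form with a moment map need not extend at all \cite[\S1]{MiR}.\\

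In this note we find exactly when the correspondence holds. For a connected Lie group $G\ne\{1\}$ put
\begin{equation}\label{eq:nG}
n_G:=\begin{cases}5&\text{if $G$ is semisimple and compact,}\\
3&\text{if $G$ is semisimple and not compact,}\\
1&\text{if $G$ is not semisimple.}\end{cases}
\end{equation}
Our main result, Thm.~\ref{thm:main}, says the following.
\begin{itemize}
\item If $n\le n_G$, then on every $G$-manifold the degree $n+1$ cohomology of the Cartan model is in bijection with the pairs (closed invariant $(n+1)$-form, homotopy moment map), taken up to the equivalence of \cite{FLZ}.
\item If $n>n_G$, then $G$ preserves a multisymplectic $(n+1)$-form which has a homotopy moment map and no extension to a Cartan cocycle.
\end{itemize}
The first item rests on two statements valid for all $G$ and all $n$:
\begin{itemize}
\item $\cC$ has a Cartan complex of its own, and the primitives of $\widetilde\omega$ there correspond, up to coboundaries, to the extensions of $\omega$ (see \S\ref{sec:cartan});
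\item a single cohomology class decides whether an equivariant moment map comes from a Cartan cocycle (see \S\ref{sec:obstr}).
\end{itemize}
The second item requires four families of examples. Three are bundles with fibers $S^3$, $S^5$ and $S^7$ (see \S\ref{sec:spheres}). The fourth covers groups such as the Poincar\'e group, and is built from a polynomial that does not lie in its own Jacobian ideal (see \S\ref{sec:perfect}).
\bigskip

\noindent\textbf{Remark:}
For compact $G$, the extension problem for $3$-forms is related to moment maps in \cite[\S7]{CFRZ}, and the existence of moment maps is characterized topologically in \cite{MiR}. Existence and equivariance are studied further in \cite{RW,MaR}. For reductive $\g$, the small Cartan model of \cite{GKM,AM} gives another approach to extensions; we do not use it.

\medskip
\noindent\textbf{Remark:}
Extending $\omega$ amounts to gauging a Wess--Zumino term. Figueroa-O'Farrill and Stanciu \cite[\S6]{FS} gave two sufficient conditions for this, for compact semisimple groups, and expected compactness to be inessential. Cor.~\ref{cor:FS} shows that it is inessential for the first condition and essential for the second.

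\section{Closed forms and moment maps}\label{sec:setup}

We work throughout under these assumptions:
\begin{center}
\fbox{\parbox[c]{11.5cm}{\begin{center}
$G$ is a connected finite-dimensional Lie group with Lie algebra $\g$,\\
acting on a manifold $M$, and $n\ge1$.
\end{center}}}
\end{center}
We set $v_x|_m=\frac{d}{dt}\big|_{0}\exp(-tx)m$, so that $[v_x,v_y]=v_{[x,y]}$.

Let $\cC=\wedge^{\ge1}\g^*\otimes\Omega(M)$, with differential $\dw=d_\g\otimes1+1\otimes d$ and Koszul signs. Here $d_\g$ is the Chevalley--Eilenberg differential with trivial coefficients. For $\sigma\in\Omega(M)^G$ put
\[
\sigma_k(x_1,\dots,x_k):=\iota_{v_{x_k}}\cdots\iota_{v_{x_1}}\sigma,\qquad
\widetilde\sigma:=\sum_{k\ge1}(-1)^{k-1}\sigma_k\in\cC .
\]
Then $\dw\widetilde\sigma=\widetilde{d\sigma}$ \cite[Lemma 2.3]{FLZ}. If $\omega\in\Omega^{n+1}(M)^G$ is closed, \cite[Prop.~2.5]{FLZ} states that the homotopy moment maps for $\omega$ are, up to fixed signs in their components, the solutions $\prim\in\cC^n$ of $\dw\prim=\widetilde\omega$. We take this as the definition.

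\begin{defi}[{\cite[Def.~7.4, Rem.~7.10]{FLZ}}]
A \textbf{moment map} for $\omega$ is an element $\prim\in\cC^n$ with $\dw\prim=\widetilde\omega$. It is \textbf{equivariant} if $\prim\in\cC^G$. Two pairs $(\omega,\prim)$ and $(\omega',\prim')$ are \textbf{equivalent} if
\[
\omega'-\omega=d\alpha,\qquad \prim'-\prim=\widetilde\alpha+\dw\eta
\]
for some $\alpha\in\Omega^n(M)^G$ and $\eta\in\cC^{n-1}$. If one can take $\alpha=0$, then $\prim$ and $\prim'$ are \textbf{inner equivalent}.
\end{defi}

Inner equivalence is the usual homotopy relation for $L_\infty$-morphisms \cite[Prop.~A.2]{FLZ}. We write $\cM^n(M)$ for the space of equivalence classes of pairs. It equals $H^{n+1}(\cB)$, where
\begin{equation}\label{eq:cone}
\cB^k:=\Omega^k(M)^G\oplus\cC^{k-1},\qquad D(\sigma,\prim):=(d\sigma,\ \widetilde\sigma-\dw\prim)
\end{equation}
is the cone of \cite[\S3]{FLZ}, with the grading shifted by one. Replacing $\cC$ by $\cC^G$ gives a subcomplex $\cB_{eq}$, and we put $\cM^n_{eq}(M):=H^{n+1}(\cB_{eq})$.

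Recall that a \emph{$G$-differential complex} is a non-negatively graded complex $N$ with a $G$-action and contractions $\iota_x$ satisfying the Cartan relations \cite{GS}. Its Cartan complex $C_G(N)=(S\g^*\otimes N)^G$ consists of the equivariant polynomial maps $C\colon\g\to N$. Linear functions on $\g$ have degree $2$, and
\[
(d_GC)(x)=d\,C(x)-\iota_xC(x).
\]
We denote its cohomology by $H_G(N)$, and write $C_G(M)$ and $H_G(M)$ when $N=\Omega(M)$.\footnote{So $H_G(M)$ always refers to the Cartan model. For compact $G$ it is the Borel equivariant cohomology.} An \textbf{extension} of $\omega$ is a cocycle $C\in C_G^{n+1}(M)$ with $C(0)=\omega$.

\section{Cartan cocycles as primitives}\label{sec:cartan}

In this section we show that the Cartan model of $M$ is quasi-isomorphic to a cone of the same shape as \eqref{eq:cone}.

The algebra $\Lambda:=\wedge\g^*$, with $d_\g$, the coadjoint action and the usual contractions $\iota^\Lambda_x$, is a $G$-differential complex. So is the quotient $\bL:=\Lambda/\RR$. Identifying $\bL$ with $\wedge^{\ge1}\g^*$, we make
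\[
\cC=\bL\otimes\Omega(M),\qquad \iota_x=\iota_x^\Lambda+\iota_{v_x},
\]
into a $G$-differential complex.

Let $e_a$ be a basis of $\g$. We denote the dual basis by $\theta^a$ in $\Lambda$ and by $x^a$ in $S\g^*$. Put $\theta=\sum\theta^ae_a$, so that $d_\g\theta=-\frac12[\theta,\theta]$. Write $\partial_a=\partial/\partial x^a$, and let $\iota_a,\cL_a$ be the contraction and Lie derivative along $v_{e_a}$. The operator $\iota_\theta:=\sum\theta^a\iota_a$ is an even nilpotent derivation of $\Lambda\otimes\Omega(M)$, and $[\iota_x,\iota_\theta]=\iota_{v_x}$. Hence for $\sigma\in\Omega(M)^G$ the invariant element
\[
j(\sigma):=e^{-\iota_\theta}\sigma=\sigma-\widetilde\sigma
\]
is killed by every $\iota_x$. It follows that $\iota_x\widetilde\sigma=0$ in $\cC$, and that
\[
j\colon\Omega(M)^G\to C_G(\Lambda\otimes\Omega(M)),\qquad \widetilde{\ }\;\colon\Omega(M)^G\to C_G(\cC)
\]
are chain maps. Replacing $(\cC,\dw)$ by $(C_G(\cC),d_G)$ in \eqref{eq:cone} therefore gives a complex $\widehat\cB$. Evaluation at $x=0$ and inclusion give chain maps
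\[
\widehat\cB\longrightarrow\cB_{eq}\longrightarrow\cB .
\]

We need two classical facts: a case of Cartan's theorem on locally free actions, and a transgression formula (see \cite{GS}). We include proofs, to make clear that compactness is not used.

\begin{lemma}\label{lem:koszul}
For a $G$-differential complex $N$, let $\epsilon\colon C_G(\Lambda\otimes N)\to N^G$ be the surjective chain map that sets $x=0$ and $\theta=0$. Then $\ker\epsilon$ is acyclic.
\end{lemma}
\begin{proof}
The kernel is the sum of the spaces $(S^p\g^*\otimes\wedge^q\g^*\otimes N)^G$ with $p+q>0$. The summand $\delta=-\iota_x^\Lambda$ of $d_G$ lowers $q$ by one, and no other summand lowers $q$. The equivariant operator $h=-\sum\theta^a\partial_a$ satisfies $\delta h+h\delta=p+q$, so $\delta$ is acyclic on $\ker\epsilon$.

Given a $d_G$-cocycle in $\ker \epsilon$, its component with smallest $q$ is $\delta$-closed, hence equal to some $\delta b$. Subtracting $d_Gb$ increases the smallest $q$. After finitely many steps we reach $0$.
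\end{proof}

\begin{lemma}\label{lem:transg}
Define $K\colon C_G(M)\to C_G(\Lambda\otimes\Omega(M))$, of degree $-1$, by
\[
K(C)(x):=-\int_0^1e^{-t\iota_\theta}\sum_a\theta^a\,(\partial_aC)\Big((1-t)x+\tfrac{t^2-t}{2}[\theta,\theta]\Big)\,dt .
\]
Then $d_GK(C)+K(d_GC)=C-j(C(0))$.
\end{lemma}
\begin{proof}
We work in $\Omega([0,1])\otimes\Lambda\otimes\Omega(M)$, with differential $\bd=dt\,\partial_t+\dw$. Put $A=t\theta$, $\iota_A=t\iota_\theta$ and
\[
R:=\bd A+\tfrac12[A,A]+(1-t)x=dt\,\theta+\tfrac{t^2-t}2[\theta,\theta]+(1-t)x .
\]
The Bianchi identity and $\iota_x^\Lambda\theta=x$ give $(\bd-\iota_x^\Lambda)R=-[A,R]$. The Cartan relations give
\[
[\iota_A,\bd]=\sum_a\big(A^a\cL_a-(\bd A^a)\iota_a\big),\qquad
[\iota_A,[\iota_A,\bd]]=-\sum_a[A,A]^a\iota_a ,
\]
and $[\iota_A,\iota_x]=-t\iota_{v_x}$. All further commutators with $\iota_A$ vanish, so
\[
e^{\iota_A}(\bd-\iota_x)e^{-\iota_A}=\bd-\iota_x^\Lambda+\sum_aA^a\cL_a-\sum_aR^a\iota_a .
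\]
Apply this operator to $C(R)$. We have
\[
(\bd-\iota_x^\Lambda)\,C(R)=(dC)(R)-\sum_b[A,R]^b(\partial_bC)(R),
\]
and the last sum equals $\sum_aA^a\cL_a\,C(R)$ by the equivariance of $C$. The result is therefore $(d_GC)(R)$.

Thus the algebra morphism $\kappa(C):=e^{-\iota_A}C(R)$ intertwines $d_G$ and $\bd-\iota_x$. Writing $\kappa=\kappa_t+dt\,\lambda_t$ and comparing the coefficients of $dt$, we get
\begin{equation}\label{eq:kappa}
\partial_t\kappa_t=d_G\lambda_t+\lambda_td_G .
\end{equation}
Now integrate, using $K=-\int_0^1\lambda_t\,dt$, $\kappa_0(C)=C$ and $\kappa_1(C)=j(C(0))$.
\end{proof}

We denote by a bar the projection $C_G(\Lambda\otimes\Omega(M))\to C_G(\cC)$, and put $\Phi(C):=\overline{K(C)}(0)\in\cC^G$. By Lemma \ref{lem:transg}, $\widehat\Psi(C):=(C(0),\overline{K(C)})$ is a chain map $C_G(M)\to\widehat\cB$. In particular
\begin{equation}\label{eq:Phi}
\widetilde{C(0)}=\dw\Phi(C)+\Phi(d_GC).
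\end{equation}
So $\Phi(C)$ is an equivariant moment map for $C(0)$ whenever $C$ is a cocycle, and we obtain a map
\[
\Psi\colon H_G^{n+1}(M)\to\cM^n(M),\qquad [C]\mapsto[(C(0),\Phi(C))],
\]
which factors through $\cM^n_{eq}(M)$.

\begin{remark}\label{rem:onestep}
That arbitrary Cartan cocycles induce moment maps is due to \cite[\S6]{CFRZ}, and the operator $\iota_\theta$ is used in this context by Getzler \cite{Ge}. For a cocycle $C=\omega-\mu$ with $\mu$ linear in $x$ we have $\iota_{v_x}\mu(x)=0$, and the $k$-th component of $\Phi(C)$ is
\[
(x_1,\dots,x_k)\mapsto\iota_{v_{x_{k-1}}}\cdots\iota_{v_{x_1}}\mu(x_k).
\]
This is the moment map of \cite[Prop.~4.4]{FLZ}.
\end{remark}

\begin{thm}\label{thm:qiso}
The map $\widehat\Psi\colon C_G(M)\to\widehat\cB$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Put $P=C_G(\Lambda\otimes\Omega(M))$. Since $\Lambda=\RR\oplus\wedge^{\ge1}\g^*$ as a $G$-module, the sequence $0\to C_G(M)\to P\to C_G(\cC)\to0$ is exact. Consider the complex
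\[
T^k:=P^k\oplus C_G^{k-1}(\cC),\qquad D(y,z):=(d_Gy,\ -\bar y-d_Gz).
\]
The inclusion $i\colon C_G(M)\to T$, $C\mapsto(C,0)$, is a quasi-isomorphism, because its cokernel is the cone of an isomorphism. Since $\epsilon\circ j=\mathrm{id}$, Lemma \ref{lem:koszul} shows that $j$ is a quasi-isomorphism. By the five lemma, so is
\[
J\colon\widehat\cB\to T,\qquad (\sigma,z)\mapsto(j(\sigma),z).
\]
For $h(C):=(K(C),0)$, Lemma \ref{lem:transg} gives $Dh+h\,d_G=i-J\widehat\Psi$. Hence $J\widehat\Psi$ is a quasi-isomorphism, and so is $\widehat\Psi$.
\end{proof}

\begin{cor}\label{cor:prim}
For a moment map $\prim$ for $\omega$, the following are equivalent:
\begin{itemize}
\item[a)] $\prim$ is inner equivalent to $\Phi(C)$ for an extension $C$ of $\omega$;
\item[b)] $\prim$ is inner equivalent to $\widehat\prim(0)$ for a primitive $\widehat\prim$ of $\widetilde\omega$ in $C_G(\cC)$;
\item[c)] the class of $(\omega,\prim)$ lies in the image of $\Psi$.
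\end{itemize}
In particular, $\omega$ has an extension if{f} $\widetilde\omega$ is exact in $C_G(\cC)$.
\end{cor}
\begin{proof}
For a)$\Rightarrow$b) take $\widehat\prim=\overline{K(C)}$. For b)$\Rightarrow$c) apply Thm.~\ref{thm:qiso} to the cocycle $(\omega,\widehat\prim)$. Assume c), so that $(\omega,\prim)=(C(0),\Phi(C))+D(\alpha,\eta)$ for a cocycle $C$. As $\Phi(\alpha)=0$, eq.~\eqref{eq:Phi} gives $\Phi(d_G\alpha)=\widetilde\alpha$. Hence $C'=C+d_G\alpha$ extends $\omega$, and $\prim=\Phi(C')-\dw\eta$.
\end{proof}

\section{Obstruction theory}\label{sec:obstr}

We now study the two maps $H_G^{n+1}(M)\to\cM^n_{eq}(M)\to\cM^n(M)$ whose composition is $\Psi$. The first one is controlled by the groups
\[
\cO^k:=H^k_G\big(\bL\otimes\bL\otimes\Omega(M)\big).
\]

\begin{prop}\label{prop:les}
There is a long exact sequence
\[
\cdots\to\cO^{n-1}\to H_G^{n+1}(M)\to\cM_{eq}^n(M)\to\cO^n\to H_G^{n+2}(M)\to\cdots
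\]
\end{prop}
\begin{proof}
Let $I$ be the kernel of the surjection $C_G(\cC)\to\cC^G$. The kernel of $\widehat\cB\to\cB_{eq}$ is $I$ shifted by one, so Thm.~\ref{thm:qiso} gives an exact sequence
\[
\cdots\to H^n(I)\to H_G^{n+1}(M)\to\cM^n_{eq}(M)\to H^{n+1}(I)\to\cdots
\]
Now apply Lemma \ref{lem:koszul} to $N=\cC$. The sequence
\[
0\to I\to\ker\epsilon\to C_G(\bL\otimes\cC)\to0
\]
is exact and its middle term is acyclic. Hence $H^{k+1}(I)\cong\cO^k$.
\end{proof}

\begin{prop}\label{prop:positive}\leavevmode
\begin{itemize}
\item[a)] $H_G^{n+1}(M)\to\cM^n_{eq}(M)$ is bijective if $n=1$, or if $G$ is semisimple and $n\le5$.
\item[b)] $\cM^n_{eq}(M)\to\cM^n(M)$ is bijective if $n=1$, or if $G$ is compact, or if $G$ is semisimple and $n\le3$.
\end{itemize}
\end{prop}
\begin{proof}
Let $n=1$. The complex $\bL\otimes\bL\otimes\Omega(M)$ starts in degree $2$, so $\cO^0=\cO^1=0$, which gives a). As $\cC^0=0$, the infinitesimal action of $x\in\g$ on a moment map $\prim$ is $\iota_x\widetilde\omega+\dw\iota_x\prim=0$. So $\cB_{eq}$ and $\cB$ have the same $2$-cocycles and the same $1$-cochains, which gives b).

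Now let $G$ be compact or semisimple. By complete reducibility there is an equivariant splitting of complexes
\begin{equation}\label{eq:split}
\bL=H^{\ge1}(\g)\oplus E,
\end{equation}
where $G$ and $d_\g$ act trivially on the first summand and $E$ has an equivariant contracting homotopy. If $\g$ is semisimple, then $H^1(\g)=H^2(\g)=0$ by Whitehead's lemmas.

a) By \eqref{eq:split}, for each $p$ the complex $(S^p\g^*\otimes\bL\otimes\bL\otimes\Omega(M))^G$, with the differential of $\bL\otimes\bL\otimes\Omega(M)$, is homotopy equivalent to
\[
H^{\ge3}(\g)\otimes H^{\ge3}(\g)\otimes(S^p\g^*\otimes\Omega(M))^G .
\]
It is therefore exact in degrees $\le5$. So the component of lowest polynomial degree of a $d_G$-cocycle of degree $\le5$ can be removed by subtracting a $d_G$-coboundary. Iterating, we get $\cO^k=0$ for $k\le5$, and Prop.~\ref{prop:les} applies.

b) The quotient $\cB/\cB_{eq}$ is $\cC/\cC^G$ shifted by one. It thus suffices to show that $H^k(\cC/\cC^G)=0$ for $k\le n$. By \eqref{eq:split},
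\[
H(\cC/\cC^G)\cong H^{\ge1}(\g)\otimes H\big(\Omega(M)/\Omega(M)^G\big).
\]
For compact connected $G$ the second factor vanishes, since invariant forms compute de Rham cohomology. For semisimple $G$, the only term of degree $\le3$ is $H^3(\g)\otimes H^0(\Omega(M)/\Omega(M)^G)$. If $f$ is a function with $df$ invariant, each $v_x(f)$ is locally constant, so $v_{[x,y]}(f)=0$. As $\g=[\g,\g]$, the function $f$ is invariant. So this term vanishes too.
\end{proof}

\begin{remark}
For compact $G$ and arbitrary $n$, the two propositions attach to every moment map a class in $\cO^n$. By Cor.~\ref{cor:prim}, this class vanishes exactly when the moment map is inner equivalent to one induced by an extension.
\end{remark}

\section{Actions on sphere bundles}\label{sec:spheres}

In this section and the next we construct forms that have a moment map and no extension. The model for this section is the Hopf action on $S^3$ (cf.\ \cite[\S1]{MiR}).

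Let $H\subset G$ be a closed connected subgroup with Lie algebra $\RR y\ne0$. Let $\xi$ be a left-invariant $1$-form on $G$ which is right $H$-invariant and has $\xi(y)=1$. Let $H$ act on $S^{2k-1}\subset\mathbb C^k$ through a non-trivial homomorphism $H\to U(1)$, and put
\[
M_k:=(G\times S^{2k-1})/H,\qquad h\cdot(g,s)=(gh^{-1},hs).
\]
The group $G$ acts on $M_k$ by left multiplication. We identify forms on $M_k$ with $H$-basic forms on $G\times S^{2k-1}$.

Let $\alpha$ be the standard contact form on $S^{2k-1}$, scaled to take the value $1$ on $\frac{d}{dt}\big|_0\exp(ty)s$. In the Cartan model of $G\times S^{2k-1}$ put $U:=d_G\xi$ and $W:=-d\alpha$. The forms $U$, $W$ and $\xi+\alpha$ are $H$-basic, and $d_G(\xi+\alpha)=U-W$. Since $W^k=0$,
\[
\psi_k:=(\xi+\alpha)\sum_{i=0}^{k-1}U^iW^{k-1-i}\in C_G^{2k-1}(M_k)
\quad\text{satisfies}\quad d_G\psi_k=U^k .
\]

\begin{lemma}\label{lem:sphere}
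Let $\chi'\in C_G^{2k-1}(G/H)$ and $\Theta:=U^k-d_G\chi'$. Suppose that $\Theta(0)=0$ and that $\Phi(\Theta)$ is $\dw$-exact. Then $\omega:=(\psi_k-\chi')(0)$ is a closed invariant $(2k-1)$-form on $M_k$ which has a moment map and no extension.
\end{lemma}
\begin{proof}
We have $d_G(\psi_k-\chi')=\Theta$. So $\omega$ is closed, and $\widetilde\omega$ is exact by eq.~\eqref{eq:Phi}.

Let $\Sigma\cong S^{2k-1}$ be the fiber of $M_k\to G/H$ over $eH$. Then $\omega|_\Sigma=\alpha\, W^{k-1}$ is a volume form, $v_y$ is tangent to $\Sigma$, and $\alpha(v_y)=-1$ on $\Sigma$. The operator $d_y:=d-\iota_{v_y}$ squares to zero on $\Omega(\Sigma)^H$, and $d_y\alpha=1+d\alpha$ is invertible. If $C$ were an extension of $\omega$, then $\nu:=C(y)|_\Sigma$ would be $H$-invariant and $d_y$-closed, so
\[
\nu=d_y\big(\alpha\,(d_y\alpha)^{-1}\nu\big).
\]
In top degree this says that $\omega|_\Sigma$ is exact, a contradiction.
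\end{proof}

\begin{lemma}\label{lem:chi}
Let $\langle\,,\rangle$ be an invariant symmetric bilinear form on $\g$ with $\langle y,y\rangle=1$. Put $p(x)=\langle x,x\rangle$, and take $\xi=\langle y,\vartheta\rangle$, where $\vartheta=g^{-1}dg$. Then there is $\chi\in C_G^3(G/H)$ with $d_G\chi=U^2-p$.
\end{lemma}
\begin{proof}
On $G$ put $X=\Ad_{g^{-1}}x$, so that $\iota_{v_x}\vartheta=-X$ and $d\langle X,\vartheta\rangle=\frac12\langle X,[\vartheta,\vartheta]\rangle$. The equivariant Cartan $3$-form
\[
\eta(x):=-\tfrac16\langle\vartheta,[\vartheta,\vartheta]\rangle+\langle X,\vartheta\rangle
\]
is right-invariant and satisfies $d_G\eta=p$. Its contraction with the left-invariant vector field of $y$ is $-\frac12\langle y,[\vartheta,\vartheta]\rangle+\langle X,y\rangle=U$. Hence $\chi:=\xi\,U-\eta$ is $H$-basic, and $d_G\chi=U^2-p$.
\end{proof}

\begin{prop}\label{prop:spheres}
In each of the following cases, some $G$-manifold carries a closed invariant $(n+1)$-form which has a moment map and no extension:
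\begin{itemize}
\item[a)] $\g\ne[\g,\g]$ and $n=2$;
\item[b)] $G$ is semisimple and not compact, and $n=4$;
\item[c)] $G\ne\{1\}$ is semisimple and compact, and $n=6$.
\end{itemize}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:sphere} with $k=2,3,4$ respectively. Recall that a non-trivial one-parameter subgroup is either closed and isomorphic to $\RR$, or dense in a torus.

a) Choose $\xi\ne0$ in $\g^*$ vanishing on $[\g,\g]$, and $y$ with $\xi(y)=1$. If $\exp(\RR y)$ is dense in a torus, $\xi$ is non-zero on the Lie algebra of some circle in that torus. So we may assume that $H=\exp(\RR y)$ is closed. The form $\xi$ is closed and bi-invariant, and $U$ is the polynomial $\xi(x)$. Take $\chi'=0$. Then $\Theta=\xi(x)^2$, and $\Phi(\Theta)=0$ because $\xi([\theta,\theta])=0$.

In the remaining cases we use Lemma \ref{lem:chi} with a multiple of the Killing form. Let $\kappa=\kappa_t+dt\,\lambda_t$ be the algebra morphism from the proof of Lemma \ref{lem:transg}, now evaluated at $x=0$. The Jacobi identity gives $p([\theta,\theta])=0$, so
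\[
\kappa(p)=(t^2-t)\,dt\;\tau,\qquad \tau:=\langle\theta,[\theta,\theta]\rangle,\qquad d_\g\tau=0 .
\]
Therefore, for any $C$ in the Cartan model,
\begin{equation}\label{eq:pC}
\Phi(p\,C)=\tau\int_0^1(t-t^2)\,\kappa_t(C)\,dt .
\end{equation}

b) Let $\g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition. By Weyl's compactness theorem there is $y\ne0$ in $\mathfrak p$. The Killing form is positive on $y$, and $\Ad_{\exp(ty)}$ is unbounded. So $H=\exp(\RR y)$ is closed and isomorphic to $\RR$. Take $\chi'=\chi\,U$, so that $\Theta=p\,U$.

The principal $\RR$-bundle $G\to G/H$ has a section, so its curvature $\kappa_0(U)=d\xi$ is exact on $G/H$. By eq.~\eqref{eq:kappa},
\[
\kappa_t(U)=d\xi+\dw\int_0^t\lambda_s(U)\,ds .
\]
Eq.~\eqref{eq:pC} now shows that $\Phi(\Theta)=\tau\,\dw b=-\dw(\tau b)$ for some $b\in\Lambda\otimes\Omega(G/H)$, and $\tau b$ lies in $\cC$.

c) Let $H$ be any circle in $G$; the Killing form is definite, so Lemma \ref{lem:chi} applies. Take $\chi'=\chi\,(U^2+p)$. Then $\Theta=p^2$, and $\Phi(\Theta)=0$ by eq.~\eqref{eq:pC}, since $\kappa_t(p)=0$.
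\end{proof}

\begin{remark}
By Prop.~\ref{prop:positive} a) and Cor.~\ref{cor:prim}, the $5$-form of case b) has no equivariant moment map, although it has a moment map.
\end{remark}

\section{Actions of perfect groups}\label{sec:perfect}

In this section $\g=[\g,\g]$ and $\g$ is not semisimple. We construct a closed invariant $3$-form with a moment map and no extension.

\subsection{An affine quotient}

Take a Levi decomposition $\g=\fs_0\ltimes\mathfrak r$, and let $V$ be an irreducible quotient of the non-zero $\fs_0$-module $\mathfrak r/[\mathfrak r,\mathfrak r]$. The Lie algebra $\fs_0\ltimes V$ is a quotient of $\g$, hence perfect. So the image $\fs\subset\mathfrak{gl}(V)$ of $\fs_0$ is non-zero.

Let $S\subset GL(V)$ be the connected Lie subgroup with Lie algebra $\fs$, and put $Q:=S\ltimes V$ and $\fq:=\fs\ltimes V$. The universal cover of $G$ surjects onto $Q$. As $Q$ has trivial center, this map descends to a surjection $G\to Q$. We regard $\wedge\fq^*$ as a subcomplex of $\wedge\g^*$.

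An element $u\in V\subset Q$ acts on $\wedge\fq^*=\wedge(\fs^*\oplus V^*)$ by $e^{L_u}$, where $L_u$ is the derivation given by
\[
L_u\fs^*=0,\qquad L_uV^*\subset\fs^*,\qquad (L_u\zeta)(s)=\zeta(su)\quad(\zeta\in V^*,\ s\in\fs).
\]
We grade $\wedge\fq^*$ by the number of factors in $V^*$, called the \emph{weight}. The differential $d_\fq$ preserves the weight, commutes with $L_u$, and is injective on $\fq^*$. The operator $L_u$ lowers the weight by one.

Let $Z\subset\wedge^2\fq^*$ be the space of cocycles. Since $H^2(\fs)=0$ and $H^1(\fs,V^*)=0$, its components of weights $0$ and $1$ are
\begin{equation}\label{eq:Z}
Z_0=d_\fq\fs^*,\qquad Z_1=d_\fq V^* .
\end{equation}

\begin{lemma}\label{lem:division}
Every non-zero element of $\mathcal D:=\{A\in\operatorname{End}(V): A\fs\subset\fs\}$ is invertible.
\end{lemma}
\begin{proof}
The space $\mathcal D$ is a unital subalgebra. It is stable under commutators with $\fs$, because $[s,A]s'=[s,As']-A[s,s']$. The same then holds for the ideal
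\[
\mathcal J:=\{A\in\mathcal D:\tr(AA')=0\text{ for all }A'\in\mathcal D\}.
\]
All positive powers of an element of $\mathcal J$ are traceless, so $\mathcal J$ consists of nilpotent operators. By Engel's theorem their common kernel is non-zero. This kernel is $\fs$-stable, hence equal to $V$, and so $\mathcal J=0$.

Elements of $\fs$ are traceless. So for $s\in\fs$ and $A,A'\in\mathcal D$ we have $\tr([s,A]A')=\tr([A,A']s)=0$, that is, $[s,A]\in\mathcal J=0$. Now apply Schur's lemma.
\end{proof}

\begin{lemma}\label{lem:noretract}
Let $r\colon\wedge^2\fq^*\to Z$ be a linear map commuting with all $L_u$. Then $r(b)$ has no component of weight $0$ for any $b\in\wedge^2\fs^*$.
\end{lemma}
\begin{proof}
The weight-preserving part of $r$ also commutes with the $L_u$, so we may assume that $r$ preserves weights. By \eqref{eq:Z}, in weights $0$ and $1$ we can write $r=d_\fq\circ\rho$ for a unique $\fq^*$-valued map $\rho$, and $\rho$ commutes with the $L_u$.

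Fix $a\ne0$ in $\fs^*$. The endomorphism $\rho(a\wedge\cdot)$ of $\fq^*$ preserves weights and commutes with the $L_u$. Its transpose thus consists of maps $T_0\colon\fs\to\fs$ and $T_1\colon V\to V$ with $T_0(s)u=T_1(su)$. In other words $T_0(s)=T_1s$, and $T_1\in\mathcal D$. Since $\rho(a\wedge a)=0$, the map $T_0$ is not bijective, so $T_1$ is not invertible. By Lemma \ref{lem:division}, $T_1=0$. Hence $T_0=0$, that is, $\rho(a\wedge\fs^*)=0$.
\end{proof}

\subsection{The example}

Since $\dim\fs>1$, we can fix a linear map $c\colon V\to\fs^*$ such that
\begin{equation}\label{eq:c}
c\text{ is not of the form }u\mapsto L_u\zeta\text{ with }\zeta\in V^* .
\end{equation}
We also fix the polynomial
\[
F(z)=z_1^2z_2^2+z_1^5+z_2^5,\qquad F_i:=\partial F/\partial z_i .
\]
It is a standard example of a function outside its own Jacobian ideal. Such functions underlie Reiffen's counterexamples to the Poincar\'e lemma on singular spaces \cite{Re}; see also \cite{Sa}. For $h\in C^\infty(\RR^2)$ with Taylor series $\sum h_{ij}z_1^iz_2^j$ at the origin, put $\ell(h):=5h_{22}-2h_{50}-2h_{05}$. Checking on monomials, one finds
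\begin{equation}\label{eq:ell}
\ell(hF)=h(0),\qquad \ell(hF_1)=\ell(hF_2)=0\qquad\text{for all }h .
\end{equation}

Let $V$ act on $Y:=\RR^2\times\wedge^2\fq^*\times\fs^*\times\fs^*$ by
\begin{multline*}
u\cdot(z,\beta,\xi_1,\xi_2):=\\
\big(z,\ e^{L_u}\beta+F(z)\,d_\fq c(u),\ \xi_1+F_1(z)c(u),\ \xi_2+F_2(z)c(u)\big).
\end{multline*}
This is an action because $c$ is linear and $V$ fixes $\wedge\fs^*$. Choose a lattice $\Gamma\subset V$ of full rank. It acts freely and properly on $Q\times Y$ by $\gamma\cdot(q,y)=(q\gamma^{-1},\gamma\cdot y)$. Put
\[
M:=(Q\times Y)/\Gamma ,
\]
with $G$ acting through left multiplication on $Q$.

Write $b^L$ for the left-invariant form on $Q$ given by $b\in\wedge\fq^*$. On $Q\times Y$ consider the $G$-invariant $2$-form
\[
B:=\beta^L+dz_1\wedge\xi_1^L+dz_2\wedge\xi_2^L .
\]
Right translation by $\gamma^{-1}$ pulls $(e^{L_\gamma}b)^L$ back to $b^L$. Hence
\begin{equation}\label{eq:B}
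\gamma^*B-B=d\nu_\gamma,\qquad\text{where }\nu_u:=F\,c(u)^L .
\end{equation}
So $dB$ descends to a closed invariant $3$-form $\omega$ on $M$.

\begin{prop}\label{prop:perfect}
The form $\omega$ has a moment map and no extension.
\end{prop}
\begin{proof}
A) \emph{There is a moment map.} The $1$-forms $\nu_u$ are invariant under both $G$ and $\Gamma$, and depend linearly on $u$. Choose a basis $u_i$ of $V$. Define functions $f^i$ on $Q$ by writing $q\in Q$ as the product of an element of $S$, on the left, and $\sum f^i(q)u_i\in V$. For $\gamma=\sum\gamma^iu_i$ we have $\gamma^*f^i=f^i-\gamma^i$. By eq.~\eqref{eq:B}, $\gamma^*\widetilde B-\widetilde B=\dw\widetilde{\nu_\gamma}$. Therefore
\[
\prim:=\widetilde B+\dw\Big(\sum_if^i\,\widetilde{\nu_{u_i}}\Big)
\]
is $\Gamma$-invariant. It descends to $M$, where $\dw\prim=\widetilde\omega$.

\smallskip
B) \emph{An extension gives a solution of a functional equation.} For degree reasons an extension has the form $\omega-\mu$ with $\mu$ linear. By Rem.~\ref{rem:onestep}, $m(x,x'):=\iota_{v_x}\mu(x')$ defines an equivariant map $m\colon M\to\wedge^2\g^*$ with $d_\g m=\omega_3$. It takes values in $\wedge^2\fq^*$, since it is skew and $v_x=0$ for $x\in\ker(\g\to\fq)$.

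On $Q\times Y$, the identity $\dw\widetilde B=\widetilde{dB}$ gives $d_\g B_2=-\omega_3$, and $B_2=\beta$ along $\{e\}\times Y$. Hence
\[
k(y):=m([e,y])+\beta
\]
is a smooth map $k\colon Y\to Z$. As $[e,\gamma\cdot y]=[\gamma,y]$, the equivariance of $m$ gives
\begin{equation}\label{eq:k}
k(\gamma\cdot y)=e^{L_\gamma}k(y)+F(z)\,d_\fq c(\gamma)\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\smallskip
C) \emph{Eq.~\eqref{eq:k} has no smooth solution.} Let $r\colon\wedge^2\fq^*\to Z$ be the derivative of $k$ with respect to $\beta$ at the origin of $Y$. The functions $F,F_1,F_2$ vanish at $z=0$, so eq.~\eqref{eq:k} shows that $r$ commutes with $e^{L_\gamma}$. Taking logarithms, and using that $\Gamma$ spans $V$, we see that $r$ commutes with all $L_u$.

Now fix $\gamma$ and take $y=(z,0,0,0)$ in eq.~\eqref{eq:k}. By Hadamard's lemma the left hand side is
\[
k(z,0,0,0)+F(z)a(z)+F_1(z)a_1(z)+F_2(z)a_2(z),
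\]
where $a,a_1,a_2$ are smooth and $a(0)=r(d_\fq c(\gamma))$. Apply $\ell$, and put $b:=\ell(k(\cdot,0,0,0))\in Z$. By \eqref{eq:ell},
\[
b+r(d_\fq c(\gamma))=e^{L_\gamma}b+d_\fq c(\gamma).
\]
Replace $\gamma$ by $t\gamma$ with $t\in\mathbb Z$. Both sides are polynomials in $t$, and their linear terms give
\[
r(d_\fq c(\gamma))=L_\gamma b+d_\fq c(\gamma).
\]
By \eqref{eq:Z}, the weight $1$ component of $b$ is $d_\fq\zeta$ for some $\zeta\in V^*$, which does not depend on $\gamma$. By Lemma \ref{lem:noretract}, the weight $0$ part of the last equation reads $0=d_\fq(L_\gamma\zeta+c(\gamma))$. Hence $c(\gamma)=-L_\gamma\zeta$ for all $\gamma\in\Gamma$, contradicting \eqref{eq:c}.
\end{proof}

\section{The sharp range}\label{sec:range}

It remains to pass to higher degrees and to multisymplectic forms, that is, closed forms $\omega$ for which $v\mapsto\iota_v\omega$ is injective on each tangent space.

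\begin{lemma}\label{lem:stab}
Suppose that a closed invariant $(n+1)$-form on a $G$-manifold has a moment map and no extension. Then for every $n'\ge n$, some $G$-manifold carries an invariant multisymplectic $(n'+1)$-form with the same two properties.
\end{lemma}
\begin{proof}
Let $(M,\omega)$ be the given example and $\prim$ a moment map. Let $G$ act trivially on $S^1=\RR/\mathbb Z$. On $M\times S^1$, the form $\omega\wedge dt$ has the moment map $\prim\wedge dt$. An extension of it would integrate along $S^1$ to an extension of $\omega$. By induction we may thus assume $n'=n$. Note that $\dim M>n$, because $\omega\ne0$.

Let $\sigma$ be the tautological $n$-form on $\pi\colon\wedge^nT^*M\to M$. It is invariant under the lifted action, and $\omega':=d\sigma+\pi^*\omega$ has the moment map $\widetilde\sigma+\pi^*\prim$. An extension of $\omega'$ would restrict on the zero section to an extension of $\omega$.

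For a vertical vector $w\in\wedge^nT^*_mM$ we have $\iota_w\omega'=\pi^*w$. If $\iota_v\omega'=0$, then $\iota_{\pi_*v}w=0$ for all $w$. So $v$ is vertical, and the same formula gives $v=0$. Hence $\omega'$ is multisymplectic.
\end{proof}

\begin{thm}\label{thm:main}
Let $G\ne\{1\}$ be a connected Lie group, let $n\ge1$, and let $n_G\in\{1,3,5\}$ be as in \eqref{eq:nG}. The following are equivalent:
\begin{itemize}
\item[a)] $n\le n_G$;
\item[b)] $\Psi\colon H_G^{n+1}(M)\to\cM^n(M)$ is bijective for every $G$-manifold $M$;
\item[c)] on every $G$-manifold, every moment map for a closed invariant $(n+1)$-form $\omega$ is inner equivalent to $\Phi(C)$ for some extension $C$ of $\omega$;
\item[d)] on every $G$-manifold, every invariant multisymplectic $(n+1)$-form that has a moment map has an extension.
\end{itemize}
\end{thm}
\begin{proof}
Prop.~\ref{prop:positive} gives a)$\Rightarrow$b), Cor.~\ref{cor:prim} gives b)$\Rightarrow$c), and c)$\Rightarrow$d) is clear. For $n=n_G+1$, a closed invariant form with a moment map and no extension is provided by Prop.~\ref{prop:perfect} if $\g$ is perfect and not semisimple, and by Prop.~\ref{prop:spheres} in all other cases. By Lemma \ref{lem:stab}, d) fails for all $n>n_G$.
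\end{proof}

We end with the application to Wess--Zumino terms. For compact semisimple $G$, \cite[Cor.~3 and 4]{FS} state that closed invariant $4$-forms extend if $H^1(M)=0$, and that closed invariant $5$-forms extend if $H^2(M)=0$ and $(S^3\g^*)^G=0$.

\begin{cor}\label{cor:FS}
The first of these statements holds for every connected semisimple group $G$. The second fails for $G=SL_2(\RR)$.
\end{cor}
\begin{proof}
For semisimple $\g$, the algebra $H(\g)$ is exterior on generators of odd degree $\ge3$. By the K\"unneth formula $H^4(\cC)=H^3(\g)\otimes H^1(M)$. So if $H^1(M)=0$, every closed invariant $4$-form has a moment map, and hence an extension by Thm.~\ref{thm:main}.

For $G=SL_2(\RR)$ there is no invariant cubic polynomial. The manifold $M_3\cong G/H\times S^5$ of Prop.~\ref{prop:spheres} b) is homotopy equivalent to $S^1\times S^5$, so $H^2(M_3)=0$. It carries a closed invariant $5$-form with no extension.
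\end{proof}

\end{document}
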